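\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\w}{\mathbf{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of asymptotic uniformity for the iterative construction of random graphs with local constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

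\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the main theorem of Kryven, Versendaal and de Vries on the greedy sampling of feasible independent sets in $2$-uniform graphs. Their theorem determines the probability of every output and bounds the probability of rejection. It underlies iterative samplers for graphs, directed graphs and hypergraphs with prescribed degrees.

Our proof reveals the order of the chosen elements backwards. One deterministic inequality and one martingale then control all stages of the process at once, and a single switching bounds the probability of rejection. The result is also slightly stronger. For independence number $\alpha$ and constraint parameter $M$, the relative error is $O(M^2\log\alpha/\alpha)$ whenever this quantity is below a small constant, and one of the original hypotheses is not needed.
\end{abstract}

\tableofcontents

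\section{Introduction}

Random graphs with prescribed degrees are commonly studied through the configuration model~\cite{BC78,Bol80}, in which half-edges are paired uniformly at random. When the degrees grow, the resulting multigraph is rarely simple. McKay~\cite{McK85} used switchings to count the simple outcomes, and McKay and Wormald~\cite{MW90} used them to sample such outcomes uniformly.

A more direct approach is to pair the half-edges one step at a time, never creating a loop or a multiple edge. Steger and Wormald~\cite{SW99} proved that this is asymptotically uniform for regular graphs of small degree, and Kim and Vu~\cite{KV06} enlarged the range of degrees by means of polynomial concentration. Bayati, Kim and Saberi~\cite{BKS10} added weights to the process. They obtained asymptotic uniformity for all degree sequences with $m$ edges and maximum degree $O(m^{1/4-\tau})$, where $\tau>0$ is fixed.

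Recently, Kryven, Versendaal and de Vries~\cite{KVV26} recast these procedures as one greedy process, the \emph{iterative maximal feasible independent set (IMFIS) process} on a \emph{$2$-uniform graph}. Their main theorem gives its output distribution and its probability of rejection, and it reaches maximum degree $O(m^{1/4}/\log m)$. The proof takes more than fifty lemmas. It passes to an auxiliary model with independent choices, applies Vu's concentration inequality~\cite{Vu02} and a stochastic ordering theorem, and treats several families of exceptional orderings separately. We are not aware of another proof.

\paragraph*{Simplified proof.}
In this paper, we prove both parts of that theorem directly from the definitions. Apart from basic probability, the only tool is Hardy's inequality.

The probability of a given output is an average, over the orderings of its elements, of a product $\Pi$ with one factor for each step. The difficulty is that $\Pi$ is very large for the rare orderings in which most options are forbidden near the end of the process. We read the ordering backwards and call an element \emph{heavy} if it brings in many forbidden options. The main observation is that $h$ heavy elements cost only a factor $h!$, up to exponential terms, while the probability of meeting $h$ of them behaves like $\eps^h/h!$ for a small $\eps$. The two factorials cancel. Writing $h!=\int_0^\infty\zeta^he^{-\zeta}\,\mathrm{d}\zeta$ makes this cancellation part of a single exponential moment estimate, so no ordering has to be treated as exceptional.

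\paragraph*{Structure of the paper and proof techniques.}
Section~\ref{sec:space} recalls the setting of~\cite{KVV26} and proves the few structural facts that we use. Section~\ref{sec:main} states the main theorem, and Section~\ref{sec:app} illustrates it on undirected graphs. Section~\ref{sec:proof} contains the proof.

Several ingredients are taken from earlier work. Averaging over orderings is the starting point of~\cite{SW99,KV06,BKS10,KVV26}. Bayati, Montanari and Saberi~\cite{BMS18}, working on graphs without short cycles, estimate the product as a whole and bound it from below by Jensen's inequality, and we do the same. A martingale inequality is used in~\cite{BKS10} for regular graphs. Exposing a random permutation one entry at a time goes back to Maurey~\cite{Mau79}, and bounding exponential moments by conditional variances is the method of Freedman~\cite{Fre75}. The comparison of incomplete with complete outputs along $6$-cycles is from~\cite{KVV26}. There, all the cycles are switched simultaneously, whereas we switch one at a time. What is new is the upper bound on the expectation of $\Pi$, which rests on Lemmas~\ref{lem:product} and~\ref{lem:increments}.

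\section{2-Uniform Graphs and the IMFIS Process}\label{sec:space}

The definitions in this section follow~\cite{KVV26}. For a finite graph $G=(V,E)$, let $N(v)$ be the neighborhood of $v$, and let $\Nb(v):=N(v)\cup\{v\}$. For a set $U$ of vertices, $N(U)$ and $\Nb(U)$ denote the corresponding unions. An \emph{MIS} is an independent set of maximum size, and this size is denoted by $\alpha$.

\subsection{Feasible independent sets}

Let $F\subset V$ be a set of forbidden vertices, and let $R$ be an equivalence relation on $V$, with classes $R(v)$. We write
\[
R^*(v):=R(v)\setminus(\Nb(v)\cup F),\qquad R^*(U):=\bigcup_{u\in U}R^*(u),\qquad D(U):=F\cup R^*(U).
\]

\begin{definition}[Feasible independent set]
An \emph{FIS} is an independent set that avoids $F$ and meets each class of $R$ at most once. An \emph{FMIS} is an FIS of size $\alpha$.
\end{definition}

An FIS $A$ can thus be extended by a new vertex $v$ exactly when $v\notin\Nb(A)\cup D(A)$. Moreover, $A$ is disjoint from $D(A)$, and the sets $R^*(s)$ for $s\in A$ are pairwise disjoint.

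\begin{definition}[IMFIS process]
Let $\w:V\to\mathbb{R}$ be a weight function, and set $\bS_0:=\emptyset$. To obtain $\bS_{r+1}$ from $\bS_r$, add one vertex $v\notin\Nb(\bS_r)\cup D(\bS_r)$, drawn with probability proportional to $e^{-\w(v)}$. If there is no such vertex, set $\bS_{r+1}:=\bS_r$. The final set is denoted by $\bS_\infty$.
\end{definition}

The set $\bS_\infty$ is an inclusion-maximal FIS. It is \emph{rejected} if $|\bS_\infty|<\alpha$.

\subsection{Structure of 2-uniform graphs}

\begin{definition}[$2$-Uniform graph]
A graph with at least one edge is \emph{$2$-uniform} if $|N(I)|$ depends only on $|I|$ for independent sets $I$, and if, for every MIS $S$, each vertex outside $S$ has exactly two neighbors in $S$.
\end{definition}

In such a graph $\alpha\geq2$. By inclusion-exclusion, any two distinct non-adjacent vertices have the same number $\ell\geq1$ of common neighbors. We write $n_t:=\ell\binom t2+t$.

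\begin{example}[Configuration spaces]
The line graphs of $K_{2m}$ and $K_{m,m}$ are $2$-uniform for $m\geq2$, with $\alpha=m$ and with $\ell=4$ and $\ell=2$ respectively. Their MISs are the pairings of the configuration model and of its bipartite version.
\end{example}

\begin{proposition}\label{prop:structure}
Let $G$ be $2$-uniform, let $S$ be an MIS, and write $B(v):=\Nb(v)\cap S$.
\begin{enumerate}[(i)]
\item\label{it:extend} Every independent set is contained in an MIS.
\item\label{it:count} For $T\subset S$, the set $V\setminus\Nb(S\setminus T)=\{v:B(v)\subset T\}$ has $n_{|T|}$ elements.
\item\label{it:exchange} Let $u,v\in S$ be distinct. Then there are $x,y\in N(u)\cap N(v)$ for which $(S\setminus\{u,v\})\cup\{x,y\}$ is an MIS. In particular, $\ell\geq2$, and hence $t^2\leq n_t\leq\frac\ell2t^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{it:extend}) Let $I$ be independent with $|I|<\alpha$, and take $I'\subset S$ of the same size. Then $|\Nb(I)|=|\Nb(I')|<|V|$, so $I$ can be extended.

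(\ref{it:count}) We have $B(v)=\{v\}$ for $v\in S$. For $v\notin S$, the set $B(v)$ is a pair, and each pair in $S$ arises from exactly $\ell$ vertices.

(\ref{it:exchange}) Take $x\in N(u)\cap N(v)$. By (\ref{it:extend}), some vertex $y$ completes the independent set $(S\setminus\{u,v\})\cup\{x\}$ to an MIS. Since $u$ and $v$ are adjacent to $x$, we have $y\notin S$. The two neighbors of $y$ in $S$ can only be $u$ and $v$.
\end{proof}

\section{Main Results}\label{sec:main}

From now on, $G$ is $2$-uniform. Let $M$ be the largest of the numbers
\[
1,\qquad\alpha\max_v|\w(v)|,\qquad\max_v|\Nb(v)\cap F|,\qquad\max_v|R^*(v)|,\qquad\max_{v,I}|\Nb(v)\cap R^*(I)|,
\]
where $v$ ranges over vertices and $I$ over independent sets. We write $\w(U):=\sum_{u\in U}\w(u)$, $P:=2/(\ell\alpha)$, and $\eps:=M^2\log\alpha/\alpha$. For any FIS $A$, define
\[
\sP(A):=\exp\left(P|F|+\tfrac12P|R^*(A)|+P\w(V)-\w(A)\right)\prod_{t=1}^{\alpha}\frac t{n_t}.
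\]

\begin{theorem}\label{thm:main}
For every $\ell$ there is a constant $c>0$ such that the following holds whenever $\eps\leq c$, with implied constants depending only on $\ell$.
\begin{enumerate}[(i)]
\item\label{it:dist} Every FMIS $S$ satisfies $\PP(\bS_\infty=S)=(1+O(\eps))\sP(S)$.
\item\label{it:rej} We have $\PP(|\bS_\infty|=\alpha)=1-O(M/\alpha)$. In particular, an FMIS exists.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Theorem~4.1]{KVV26}. That theorem is stated for the parameter
\[
M':=\max\Big\{M,\ \max_{u,v}|\Nb(u)\cap R^*(v)|^2\Big\}\geq M.
\]
It assumes $\alpha\to\infty$ with $\ell$ fixed and $M'=O(\alpha^{1/2}/(\log\alpha)^2)$, which gives $\eps\to0$. Its error terms are $O((M')^2\log\alpha/\alpha+M'(\log\alpha)^2/\alpha)$ in (\ref{it:dist}) and $O(M'/\alpha)$ in (\ref{it:rej}), and ours are no larger.
\end{remark}

As in~\cite{KVV26}, the choice $\w(v)=\frac12P|R^*(v)|$ makes $\sP(S)$ the same for all FMISs $S$. The output is then uniform up to a factor $1+O(\eps)$, and the number of FMISs is $(1+O(\eps))/\sP(S)$.

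\section{Applying the Main Results to Undirected Graphs}\label{sec:app}

Consider degrees $d_1,\ldots,d_n$ with sum $2m\geq4$ and maximum $d_{\max}$. The process of~\cite{BKS10} repeatedly joins two distinct non-adjacent vertices $i,j$, with probability proportional to $1-d_id_j/(4m)$ times the product of their remaining degrees.

\begin{corollary}
Assume that $d_{\max}^4\log m/m$ is at most a sufficiently small absolute constant. Then this process stops before placing $m$ edges with probability $O(d_{\max}^2/m)$. The probabilities of any two simple graphs with the given degrees differ by a factor $1+O(d_{\max}^4\log m/m)$.
\end{corollary}

\begin{proof}
We use the encoding from~\cite{KVV26}. Let $G$ be the line graph of the complete graph on the $2m$ half-edges, let $F$ consist of the loops, and call two pairs equivalent if they join the same vertices. For a pair $v$ joining $i$ and $j$, set $\w(v):=-\log(1-d_id_j/(4m))$. The process is then the IMFIS process. A half-edge lies in at most $d_{\max}$ loops and in at most $d_{\max}^2$ pairs of $R^*(I)$ for any matching $I$, so $M=O(d_{\max}^2)$.

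For $i\neq j$ we have $|R^*(v)|=(d_i-1)(d_j-1)$. Every FMIS $S$ therefore satisfies
\[
\tfrac12P|R^*(S)|-\w(S)=\frac14-\frac1{4m}\sum_{i=1}^nd_i^2+O(d_{\max}^4/m).
\]
Each simple graph corresponds to $\prod_id_i!$ FMISs, so Theorem~\ref{thm:main} gives the result.
\end{proof}

\section{Proofs of Main Results}\label{sec:proof}

Throughout, $C$ denotes a constant that depends only on $\ell$ and may change from line to line. The constant $c$ is chosen last. Since $M\geq1$, taking $c$ small makes $\alpha$ large and $M^2/\alpha$ small. We write $(a)_i:=a(a-1)\cdots(a-i+1)$.

Adding the constant $\max_v|\w(v)|$ to $\w$ leaves the process unchanged. It multiplies $\sP(S)$ by $1+O(M/\alpha)$ for every FMIS $S$, because $P|V|=Pn_\alpha=\alpha+O(1)$. Keeping the value of $M$, we may thus assume $0\leq\w\leq2M/\alpha$. Then $\lambda_v:=e^{-\w(v)}$ satisfies $0\leq1-\lambda_v\leq2M/\alpha\leq\frac12$. For every FIS $A$ and every vertex $v$, we also have
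\begin{equation}\label{eq:D}
|\Nb(v)\cap D(A)|\leq2M,\qquad|D(A)|\leq2\alpha M.
\end{equation}
The second bound follows from the first, since the closed neighborhoods of the elements of an MIS cover $V$.

\subsection{Framework}\label{sec:framework}

We first reduce Theorem~\ref{thm:main} to two lemmas. Let $\cG_k$ be the set of inclusion-maximal FISs of size $\alpha-k$, and let $W_k:=\sum_{A\in\cG_k}\sP(A)$.

\begin{lemma}\label{lem:reach}
Let $A$ be an FIS of size $\alpha-k$ with $k\leq2M$.
\begin{enumerate}[(i)]
\item\label{it:zero} If $k=0$, then $\PP(\bS_\alpha=A)=(1+O(\eps))\sP(A)$.
\item\label{it:pos} If $k\geq1$, then $\PP(\bS_{\alpha-k}=A)\leq(C/\alpha)^k\,k!^2\,\sP(A)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:switch}
The set $\cG_k$ is empty for $k>2M$, and $W_k\leq CMk^{-2}W_{k-1}$ for $k\geq1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (\ref{it:dist}) is Lemma~\ref{lem:reach}~(\ref{it:zero}). Summing it over all FMISs gives $W_0\leq2$, so Lemma~\ref{lem:switch} gives $W_k\leq2(CM)^k/k!^2$. By Lemma~\ref{lem:reach}~(\ref{it:pos}),
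\[
\PP(|\bS_\infty|<\alpha)=\sum_{1\leq k\leq2M}\sum_{A\in\cG_k}\PP(\bS_{\alpha-k}=A)\leq2\sum_{k\geq1}\left(\frac{CM}\alpha\right)^k=O(M/\alpha).\qedhere
\]
\end{proof}

Lemma~\ref{lem:switch} is proven in Section~\ref{sec:rejection}. Until then, we fix $A$ and $k$ as in Lemma~\ref{lem:reach}, together with an MIS $S\supset A$, and we write $B(v):=\Nb(v)\cap S$. For $T\subset S$, define
\[
Z(T):=\sum_{\substack{v:\,B(v)\subset T\\v\notin D(A\setminus T)}}\lambda_v.
\]
If $T\supset S\setminus A$, this is the total weight of the vertices available to the process in the state $A\setminus T=S\setminus T$.

Let $(s_1,\ldots,s_\alpha)$ be a uniformly random ordering of $S$. Let $T_t:=\{s_1,\ldots,s_t\}$, and let $\cF_t$ be the $\sigma$-algebra generated by $s_1,\ldots,s_t$. Let $\cK\in\cF_k$ be the event that $(s_1,\ldots,s_k)$ is one fixed ordering of $S\setminus A$. This event is certain if $k=0$. On $\cK$, the process chooses $s_\alpha,s_{\alpha-1},\ldots,s_{k+1}$, in this order, with probability $\prod_{t>k}\lambda_{s_t}/Z(T_t)$. Summing over the $(\alpha-k)!$ orderings of $A$ gives
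\begin{equation}\label{eq:exact}
\PP(\bS_{\alpha-k}=A)=\frac{n_1\cdots n_k}{(\alpha)_k}\,e^{-\w(A)}\,\EE(\Pi\mid\cK)\prod_{t=1}^\alpha\frac t{n_t},\qquad\Pi:=\prod_{t=k+1}^\alpha\frac{n_t}{Z(T_t)}.
\end{equation}
We compare $\log\Pi$ with its linearization $X$, given by
\[
X:=\sum_{t=1}^\alpha Q_t,\qquad Q_t:=1-\frac{Z(T_t)}{n_t}\in[0,1].
\]
The martingale increments of $X$ are $\Delta_j:=\EE(X\mid\cF_j)-\EE(X\mid\cF_{j-1})$.

To measure the weight that is missing at step $j$, set $a_v:=1$ for $v\in D(A)$ and $a_v:=1-\lambda_v$ otherwise, and define
\[
V_j:=\{v:s_j\in B(v)\subset T_j\},\qquad\delta_j:=\frac1j\sum_{v\in V_j}a_v.
\]
Since $|V_j|=1+\ell(j-1)$ lies between $j$ and $\ell j$, we have $0\leq\delta_j\leq\ell$. An index $j>k$ is \emph{heavy} if $\delta_j>\frac12$, and \emph{light} otherwise. Let $h$ be the number of heavy indices. Finally, let $\eps_j:=M^2/(j\alpha)$, so that $\eps_j\leq1$ and $\sum_{j=1}^\alpha\eps_j\leq2\eps$.

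Lemma~\ref{lem:reach} follows from the next three lemmas, which are proven in Sections~\ref{sec:product}--\ref{sec:increments}.

\begin{lemma}\label{lem:product}
There is a constant $C_1=C_1(\ell)$ such that, on $\cK$,
\[
\Pi\leq h!\,\exp\Big(X+C_1k+C_1\sum_{j>k}\delta_j^2\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
We have $\EE(X)=P|F|+\frac12P|R^*(A)|+P\w(V)+O(\eps)$.
\end{lemma}

\begin{lemma}\label{lem:increments}
For $j=1,\ldots,\alpha$, we have $\Delta_j\leq C$ and $\EE(\Delta_j^2+\delta_j^2\mid\cF_{j-1})\leq C\eps_j$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
For $j>k$, let $U_j:=\Delta_j+C_1\delta_j^2$, and let $H_j\leq4\delta_j^2$ be the indicator that $j$ is heavy. By Lemma~\ref{lem:increments} and $\delta_j\leq\ell$, we have $U_j\leq C$, and the conditional expectations of $U_j$, $U_j^2$ and $H_j$ given $\cF_{j-1}$ are all at most $C\eps_j$. Since $e^u\leq1+u+O(u^2)$ for $u$ bounded from above, every $\zeta>0$ satisfies
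\[
\EE(\zeta^{H_j}e^{U_j}\mid\cF_{j-1})\leq\EE(1+U_j+CU_j^2+C\zeta H_j\mid\cF_{j-1})\leq e^{C(1+\zeta)\eps_j}.
\]
We apply this for $j=\alpha,\ldots,k+1$ in turn, and integrate against $e^{-\zeta}$. As $h!=\int_0^\infty\zeta^he^{-\zeta}\,\mathrm{d}\zeta$, we get
\[
\EE\Big(h!\prod_{j>k}e^{U_j}\Bigm|\cK\Big)\leq\int_0^\infty e^{-\zeta+C(1+\zeta)\eps}\,\mathrm{d}\zeta=\frac{e^{C\eps}}{1-C\eps}=1+O(\eps).
\]
Lemma~\ref{lem:increments} also gives $X\leq\EE(X)+Ck+\sum_{j>k}\Delta_j$. By Lemma~\ref{lem:product}, it follows that
\[
\EE(\Pi\mid\cK)\leq\exp(\EE(X)+C(k+\eps)).
\]

(\ref{it:zero}) If $k=0$, then $\Pi=\prod_t(1-Q_t)^{-1}\geq e^X$, so Jensen's inequality gives the matching bound $\EE(\Pi)\geq e^{\EE(X)}$. Now apply \eqref{eq:exact} and Lemma~\ref{lem:mean}.

(\ref{it:pos}) We have $n_1\cdots n_k\leq(\ell/2)^kk!^2$ and $(\alpha)_k\geq(\alpha/2)^k$. Again, apply \eqref{eq:exact} and Lemma~\ref{lem:mean}.
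\end{proof}

\subsection{Product estimate}\label{sec:product}

We use Hardy's inequality~\cite[Theorem~326]{HLP52}, which states that non-negative reals $y_1,\ldots,y_n$ satisfy $\sum_{t=1}^n(\frac1t\sum_{j\leq t}y_j)^2\leq4\sum_{j=1}^ny_j^2$.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Since $D(A\setminus T_t)\subset D(A)$, we have
\begin{equation}\label{eq:Zlower}
Z(T_t)\geq\sum_{j\leq t}\sum_{v\in V_j}(1-a_v)=n_t-\sum_{j\leq t}j\delta_j.
\end{equation}
Every inner sum is non-negative. For $j>k$, it is at least $\frac12$, because $s_j\in A$ lies in $V_j\setminus D(A)$. For light $j$, it is at least $j/2$. Let $b:=k+h$. At least $t-b$ of the indices up to $t$ are light, so
\[
Z(T_t)\geq\tfrac12(t-k)\quad\text{for }t>k,\qquad Z(T_t)\geq\tfrac14(t-b)^2\quad\text{for }t>b.
\]
Using $n_t\leq\frac\ell2t^2$, we bound the factors of $\Pi$ in three ranges.
\begin{itemize}
\item The factors with $k<t\leq b$ have product at most
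\[
\prod_{t=k+1}^b\frac{\ell t^2}{t-k}=\ell^h\binom bk^2h!\leq(4\ell)^b\,h!.
\]
\item The factors with $b<t\leq\min\{2b,\alpha\}$ have product at most
\[
\prod_{t=b+1}^{2b}\frac{2\ell t^2}{(t-b)^2}=(2\ell)^b\binom{2b}b^2\leq(32\ell)^b.
\]
\item For $t>2b$, we have $1/(1-Q_t)=n_t/Z(T_t)\leq8\ell$, and thus
\[
\frac1{1-Q_t}=1+Q_t+\frac{Q_t^2}{1-Q_t}\leq\exp(Q_t+8\ell Q_t^2).
\]
\end{itemize}
As all $Q_t$ are non-negative, we obtain $\Pi\leq h!\,(128\ell^2)^b\exp(X+8\ell\sum_tQ_t^2)$.

By \eqref{eq:Zlower} and $n_t\geq t^2$, we have $Q_t\leq\frac1t\sum_{j\leq t}\delta_j$. Hardy's inequality therefore gives $\sum_tQ_t^2\leq4\ell^2k+4\sum_{j>k}\delta_j^2$. The result follows, since $b\leq k+4\sum_{j>k}\delta_j^2$.
\end{proof}

\subsection{Expected value}\label{sec:mean}

We write $X$ as a sum of local terms. Each $v\in R^*(A)$ lies in $R^*(\rho(v))$ for a unique $\rho(v)\in A$, and $\rho(v)\notin B(v)$ by the definition of $R^*$. Such a vertex belongs to $D(A\setminus T)$ exactly when $\rho(v)\notin T$. Comparing the contributions of each vertex, we get
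\begin{equation}\label{eq:poly}
n_{|T|}-Z(T)=\sum_{v\in V}a_v1_{\{B(v)\subset T\}}-\sum_{v\in R^*(A)}\lambda_v1_{\{B(v)\cup\{\rho(v)\}\subset T\}}.
\end{equation}
We abbreviate the right-hand side as $\sum_Jc_J1_{\{J\subset T\}}$. Here $J$ runs over a list of subsets of $S$, with one entry for each term of \eqref{eq:poly}, so a set may be repeated. Then
\[
X=\sum_Jc_J\Theta_J,\qquad\Theta_J:=\sum_{t=1}^\alpha\frac{1_{\{J\subset T_t\}}}{n_t}.
\]
The coefficients satisfy
\begin{equation}\label{eq:load}
\sum_{J\ni s}|c_J|\leq CM\quad\text{for all }s\in S,\qquad\sum_{|J|=1}|c_J|\leq CM.
\end{equation}
Indeed, $\Nb(s)$ has at most $\ell\alpha$ elements, so by \eqref{eq:D} the first sum in \eqref{eq:poly} contributes at most $2\ell M+2M$ at $s$. The second sum contributes at most $|\Nb(s)\cap R^*(A)|+|R^*(s)|\leq2M$. The singletons come from the vertices $v\in S$ in the first sum, and $\sum_{v\in S}a_v\leq k+2M\leq4M$.

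\begin{proof}[Proof of Lemma~\ref{lem:mean}]
For $|J|=i$, the expectation of $\Theta_J$ is $\mu_i:=\sum_{t=1}^\alpha(t)_i/((\alpha)_in_t)$. Since $n_t\geq t^2$ and $t(t-1)/n_t=2/\ell+O(1/t)$, we have
\[
\mu_1=O(\log\alpha/\alpha),\qquad\mu_2=P+O(\log\alpha/\alpha^2),\qquad\mu_3=\tfrac12P+O(1/\alpha^2).
\]
The sets in the first sum of \eqref{eq:poly} have size two and those in the second have size three, except when $v\in S$. The exceptions have total absolute coefficient at most $2k+2M\leq6M$, and $\sum_J|c_J|=O(\alpha M)$ by \eqref{eq:load}. Hence
\[
\EE(X)=P\sum_{v\in V}a_v-\tfrac12P\sum_{v\in R^*(A)}\lambda_v+O(M\log\alpha/\alpha).
\]
Now $1-\lambda_v=\w(v)+O(M^2/\alpha^2)$, $|V|=O(\alpha^2)$, and $\w(D(A))=O(M^2)$ by \eqref{eq:D}. The first sum is thus $|F|+|R^*(A)|+\w(V)+O(M^2)$, and the second is $|R^*(A)|+O(M^2)$. The result follows.
\end{proof}

\subsection{Martingale increments}\label{sec:increments}

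The increment $\Delta_j$ is governed by the sets $J$ that are completed by $s_j$. We bound their weight first.

\begin{proof}[Proof of Lemma~\ref{lem:increments}]
Let $g_j$ be the sum of $|c_J|$ over all $J$ with $s_j\in J\subset T_j$. The positive coefficients among these add up to $j\delta_j$, so $j\delta_j\leq g_j\leq CM$ by \eqref{eq:load}. A set $J$ can only be counted if $|J\setminus T_{j-1}|=1$, and it is then counted with conditional probability $1/(\alpha-j+1)$. Such a set is a singleton or meets $T_{j-1}$, so \eqref{eq:load} gives $\EE(g_j\mid\cF_{j-1})\leq CMj/(\alpha-j+1)$. Using this for $j\leq\alpha/2$, and $g_j\leq CM$ otherwise, we get $\EE(g_j\mid\cF_{j-1})\leq CMj/\alpha$ for all $j$. Therefore,
\begin{equation}\label{eq:g}
\EE(\delta_j^2\mid\cF_{j-1})\leq\EE(g_j^2/j^2\mid\cF_{j-1})\leq C\eps_j.
\end{equation}

Next, if $J\subset T_{j-1}$, then $\Theta_J$ is $\cF_{j-1}$-measurable. Otherwise, we have $\EE(\Theta_J\mid\cF_j)=\phi(i_J)$ with $i_J:=|J\setminus T_j|$, where
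\[
\phi(i):=\sum_{t=j}^\alpha\frac{(t-j)_i}{(\alpha-j)_i\,n_t}\quad\text{for }i\leq\alpha-j,\qquad\phi(i):=0\quad\text{for }i>\alpha-j.
\]
The function $\phi$ is non-negative and non-increasing. Since $n_t\geq t^2$ and $(t-j)/(\alpha-j)\leq t/\alpha$ for $j<t\leq\alpha$, it satisfies
\begin{equation}\label{eq:phi}
\phi(0)\leq\frac2j,\qquad\phi(1)\leq\frac{\log(\alpha/j)}\alpha\leq\frac1{\sqrt{j\alpha}}.
\end{equation}
The number $|J\setminus T_{j-1}|$ equals $i_J+1$ if $s_j\in J$, and $i_J$ otherwise. It follows that $\EE(X\mid\cF_j)-\xi_j$ is $\cF_{j-1}$-measurable for
\[
\xi_j:=\sum_{J\ni s_j}c_J\big(\phi(i_J)-\phi(i_J+1)\big).
\]
In other words, $\Delta_j=\xi_j-\EE(\xi_j\mid\cF_{j-1})$. We separate the terms with $i_J=0$ from the others. By \eqref{eq:load} and \eqref{eq:phi},
\[
\xi_j\leq2\delta_j+C\sqrt{\eps_j}\leq C,\qquad|\xi_j|\leq2g_j/j+C\sqrt{\eps_j}.
\]
By \eqref{eq:g}, the second bound gives $\EE(\Delta_j^2\mid\cF_{j-1})\leq\EE(\xi_j^2\mid\cF_{j-1})\leq C\eps_j$. It also gives $|\EE(\xi_j\mid\cF_{j-1})|\leq C\sqrt{\eps_j}\leq C$, so the first bound yields $\Delta_j\leq C$.
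\end{proof}

This completes the proof of Lemma~\ref{lem:reach}.

\subsection{Rejection}\label{sec:rejection}

It remains to prove Lemma~\ref{lem:switch}. We turn a set in $\cG_k$ into a set in $\cG_{k-1}$ by replacing two of its elements with three new ones, and we count these switchings from both sides.

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $k\geq1$ and $A\in\cG_k$. The set $L:=V\setminus\Nb(A)$ has $n_k$ elements by Proposition~\ref{prop:structure}, and $L\subset D(A)$ by maximality. For $q\in L$, fix an MIS $S\supset A\cup\{q\}$, and write $B(p):=\Nb(p)\cap S$. The $1+\ell(k-1)\geq k$ vertices $p$ with $q\in B(p)\subset S\setminus A$ all lie in $\Nb(q)\cap D(A)$. Hence $k\leq2M$ by \eqref{eq:D}.

\emph{The switching.} Let $u,v\in A$ be distinct. We apply Proposition~\ref{prop:structure}~(\ref{it:exchange}) first to $q$ and $u$, and then to $v$ and one of the two new vertices. This gives an MIS
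\[
S'=(S\setminus\{q,u,v\})\cup\{x,y,z\}.
\]
Each of $x,y,z$ is adjacent to $q$ or $v$, and so lies outside $S$. By $2$-uniformity, applied to $S$ and to $S'$, each vertex of either triple has exactly two neighbors in the other. The six vertices thus form a $6$-cycle, and we may name them so that
\[
B(x)=\{q,u\},\qquad B(y)=\{u,v\},\qquad B(z)=\{v,q\}.
\]
Fix one such triple for each $(A,q,u,v)$, and let $A':=(A\setminus\{u,v\})\cup\{x,y,z\}$. We call $(u,v)$ \emph{good} if
\begin{enumerate}[(a)]
\item $L\subset D(A\setminus\{u,v\})$,
\item $x,y,z\notin D(A)$,
\item no two of $x,y,z$ are $R$-equivalent.
\end{enumerate}
In that case, $A'$ is an FIS by (b) and (c). A vertex $p\notin\Nb(A')$ either lies in $S'\setminus A'$ or has two neighbors there. Since $S'\setminus A'\subset S\setminus A$, this gives $B(p)\subset S\setminus A$, that is, $p\in L$. By (a), we have $L\subset D(A')$. We conclude that $A'\in\cG_{k-1}$ and $q\in D(A')$. Moreover, $\sP(A)\leq2\sP(A')$, because each of the five exchanged vertices changes the exponent by $O(M/\alpha)$.

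\emph{Forward count.} For fixed $A$ and $q$, we bound the number of ordered pairs $(u,v)$ that are not good.
\begin{itemize}
\item Each vertex of $L$ lies in $R^*(s)$ for at most one $s\in A$. So (a) fails for at most $2n_k\alpha=O(M^2\alpha)$ pairs.
\item By \eqref{eq:D} at $q$, at most $2M$ values of $u$ allow $x\in D(A)$, and at most $2M$ values of $v$ allow $z\in D(A)$. By \eqref{eq:D} at $u$, for each $u$ at most $2M$ values of $v$ allow $y\in D(A)$. So (b) fails for at most $6M\alpha$ pairs.
\item If (b) holds and (c) fails, then $R^*(x)$ contains $y$ or $z$, or $R^*(z)$ contains $y$. In the first case, given $u$, there are $\ell$ options for $x$ and at most $M$ for the element of $R^*(x)$, which determines $v$. The second case is symmetric. This gives at most $2\ell M\alpha$ pairs.
\end{itemize}
Since $M^2/\alpha$ is small, at least $\alpha^2/2$ pairs are good. Each $A\in\cG_k$ therefore admits at least $n_k\alpha^2/2\geq k^2\alpha^2/2$ good switchings $(q,u,v)$.

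\emph{Backward count.} Fix $A'\in\cG_{k-1}$. There are at most $2\alpha M$ options for $q\in D(A')$. The vertices $x,z$ are the two neighbors of $q$ in $A'$, in one of two orders. There are at most $\alpha$ options for $y\in A'$, and then $\ell^2$ options for $u\in N(x)\cap N(y)$ and $v\in N(y)\cap N(z)$. These choices determine $A$, so at most $4\ell^2\alpha^2M$ good switchings lead to $A'$.

Summing $\sP(A)\leq2\sP(A')$ over all good switchings gives $\frac12k^2\alpha^2W_k\leq8\ell^2\alpha^2MW_{k-1}$, as required.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{thebibliography}{KVV26}

\bibitem[BC78]{BC78}
E.~A. Bender and E.~R. Canfield.
The asymptotic number of labeled graphs with given degree sequences.
\emph{J. Combin. Theory Ser. A} 24 (1978), 296--307.

\bibitem[BKS10]{BKS10}
M.~Bayati, J.~H. Kim and A.~Saberi.
A sequential algorithm for generating random graphs.
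\emph{Algorithmica} 58 (2010), 860--910. arXiv:cs/0702124.

\bibitem[BMS18]{BMS18}
M.~Bayati, A.~Montanari and A.~Saberi.
Generating random networks without short cycles.
\emph{Oper. Res.} 66 (2018), 1227--1246. arXiv:0811.2853.

\bibitem[Bol80]{Bol80}
B.~Bollob\'as.
A probabilistic proof of an asymptotic formula for the number of labelled regular graphs.
\emph{European J. Combin.} 1 (1980), 311--316.

\bibitem[Fre75]{Fre75}
D.~A. Freedman.
On tail probabilities for martingales.
\emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem[HLP52]{HLP52}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya.
\emph{Inequalities}. 2nd ed., Cambridge University Press, 1952.

\bibitem[KV06]{KV06}
J.~H. Kim and V.~H. Vu.
Generating random regular graphs.
\emph{Combinatorica} 26 (2006), 683--708.

\bibitem[KVV26]{KVV26}
I.~Kryven, R.~Versendaal and M.~de Vries.
Unified framework for asymptotically uniform iterative construction of generalised random graphs with local constraints.
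arXiv:2608.07239, 2026.

\bibitem[Mau79]{Mau79}
B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 288 (1979), A679--A681.

\bibitem[McK85]{McK85}
B.~D. McKay.
Asymptotics for symmetric 0-1 matrices with prescribed row sums.
\emph{Ars Combin.} 19A (1985), 15--25.

\bibitem[MW90]{MW90}
B.~D. McKay and N.~C. Wormald.
Uniform generation of random regular graphs of moderate degree.
\emph{J. Algorithms} 11 (1990), 52--67.

\bibitem[SW99]{SW99}
A.~Steger and N.~C. Wormald.
Generating random regular graphs quickly.
\emph{Combin. Probab. Comput.} 8 (1999), 377--396.

\bibitem[Vu02]{Vu02}
V.~H. Vu.
Concentration of non-Lipschitz functions and applications.
\emph{Random Structures Algorithms} 20 (2002), 262--316.

\end{thebibliography}

\end{document}
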